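# Monotonicity by counting: A short proof that bounded-depth treewidth is homomorphism distinguishing closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T^k_q$ be the class of graphs with a $k$-pebble forest cover of depth at most $q$. Adler, Fluck, Seppelt, and Spitzer (2026) proved that $\mathcal T^k_q$ is homomorphism distinguishing closed. They deduced that, for $q$ large compared with $k$, homomorphism counts from $\mathcal T^k_q$ are weaker than those from graphs of treewidth less than $k$ and treedepth at most $q$. The hard step in their work is the monotonicity of the Cops-and-Robber game with $k$ cops and $q$ rounds.

We prove monotonicity by one exchange of separators and a count of vertices. The argument uses neither Menger's theorem nor submodular partition functions, and it never modifies a strategy tree. Closedness then follows by a direct induction, without logic or pebble games. A path with added universal vertices yields the separation for all $2\le k<q$, which is the exact range in which it holds.

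## 1. Introduction

The counting logic $\mathsf C$ adds quantifiers $\exists^{\ge t}x$ to first-order logic. Its two basic resources are the number of variables and the quantifier rank. Bounding them by $k$ and $q$ gives the fragments $\mathsf C^k$ and $\mathsf C_q$, and bounding both gives $\mathsf C^k_q$.

The power of these fragments can be measured by homomorphism counts. For a graph class $\mathcal F$, write $H\equiv_{\mathcal F}H'$ if $\hom(F,H)=\hom(F,H')$ for every $F\in\mathcal F$. By work of Dvořák [Dvo10] and Grohe [Gro20], $\mathsf C^k$ corresponds to the class $\mathcal{TW}_{k-1}$ of graphs of treewidth at most $k-1$, and $\mathsf C_q$ to the class $\mathcal{TD}_q$ of graphs of treedepth at most $q$. Dawar, Jakl, and Reggio [DJR21] showed that $H$ and $H'$ agree on all $\mathsf C^k_q$-sentences exactly when $H\equiv_{\mathcal T^k_q}H'$.

**Comparing $\mathcal T^k_q$ with $\mathcal{TW}_{k-1}\cap\mathcal{TD}_q$.** Adler, Fluck, Seppelt, and Spitzer [AFSS26], extending [FSS24, AF24], showed that $\mathcal T^k_q$ cannot be replaced by $\mathcal{TW}_{k-1}\cap\mathcal{TD}_q$ in the last statement. We give a short and self-contained proof of their result and of the theorems leading to it. The first of these separates the two classes.

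**Theorem 1.1.** *Let $k,q\ge1$. The inclusion $\mathcal T^k_q\subseteq\mathcal{TW}_{k-1}\cap\mathcal{TD}_q$ is strict if and only if $2\le k<q$.*

In [AFSS26], strictness is obtained for $k=2$, $q\ge 3$, and for $2\le k-1\le (q-4)/(1+\log q)$, through an analysis of separators in grids that builds on [Für01].

Following Roberson [Rob22], call $\mathcal F$ *homomorphism distinguishing closed* if for each graph $G\notin\mathcal F$ there are graphs $H\equiv_{\mathcal F}H'$ with $\hom(G,H)\ne\hom(G,H')$.

**Theorem 1.2** ([AFSS26]). *For all $k,q\ge1$, the classes $\mathcal T^k_q$ and $\mathcal{TD}_q$ are homomorphism distinguishing closed.*

**Corollary 1.3.** *The relation $\equiv_{\mathcal T^k_q}$ is strictly coarser than $\equiv_{\mathcal{TW}_{k-1}\cap\mathcal{TD}_q}$ if and only if $2\le k<q$.*

**Monotonicity.** Most of the work in [AFSS26] goes into the implication (4) ⇒ (1) of the next theorem, first proved by Adler and Fluck [AF24].

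**Theorem 1.4** ([AFSS26]). *For a graph $G$ and $k,q\ge1$, the following are equivalent.*

1. $G\in\mathcal T^k_q$.
2. *$G$ has a tree-decomposition of width at most $k-1$ and depth at most $q$.*
3. *Cop wins the monotone game $\operatorname{mon-CR}^k_q(G)$.*
4. *Cop wins the game $\operatorname{CR}^k_q(G)$.*

The earlier proof, the only one we know of, passes to a game on edges and encodes a strategy as a pre-tree-decomposition. It repairs this object in breadth-first order, bounding the width by submodularity and the depth by tracking vertices across all branches. When the number of rounds is unrestricted, the theorem is due to Seymour and Thomas [ST93], and there are several later proofs of it or of the underlying duality. These rest on Menger's theorem [BD02, Maz13] or on submodularity [MN08, AMNT09], and they do not address depth.

Our proof assigns to each vertex set $A$ a rank $r(A)$, the capture time in a game that is more generous to Cop. A set is *tight* if no superset has a smaller value of $r(A)+|N(A)|$. The components of $G$ are tight. We show that in a tight connected set Cop has a monotone move that lowers the rank and leaves only tight components (Lemma 4.6). Repeating such moves builds the decomposition from the root down, and no choice is ever revised.

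**Ideas from earlier work.** Relaxing a search game before making an extremal choice goes back to Bienstock and Seymour [BS91]. Our exchange resembles the pushing of separators in [Mar06] and the shifting steps in [BD02, Maz13].

For Theorem 1.2 we use, like [AFSS26], Roberson's version [Rob22] of the graphs of Cai, Fürer, and Immerman [CFI92]. We also use his description of homomorphisms into them by linear equations. Letting the twist of these graphs follow Robber is an idea from [DR07, Neu24]. Neuen and Seppelt [NS26] have already given logic-free proofs of closedness for treewidth, pathwidth, and treedepth separately. Their treewidth proof, which takes the duality with havens as given, is the closest precedent for Section 5.

**Outline.** Section 2 fixes the definitions, and Section 3 restates membership in $\mathcal T^k_q$ in terms of neighbourhoods. Section 4 proves Theorems 1.4 and 1.1. Section 5 proves Theorem 1.2 and Corollary 1.3. None of the proofs invokes a result cited above. The independent results of [AFSS26] on guarded logic are not treated here.

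## 2. Preliminaries

### 2.1. Graphs

Graphs are finite and simple. Let $G=(V,E)$ and $A\subseteq V$. We write $A-v$ for $A\setminus\{v\}$, and $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$. The set $A$ is *connected* if $G[A]$ is non-empty and connected. The *components* of $A$ are its maximal connected subsets. For $u\notin X$, let $\operatorname{comp}(X,u)$ be the component of $V\setminus X$ containing $u$. We use three immediate facts without comment.

- $N(A-v)\subseteq N(A)\cup\{v\}$.
- $N(D)\subseteq N(A)$ for each component $D$ of $A$.
- A connected set that avoids $N(A)$ is contained in $A$ or disjoint from $A$.

### 2.2. Decompositions

A *forest cover* of $G$ is a rooted forest on $V$ whose ancestor order $\preceq$ makes any two adjacent vertices of $G$ comparable. Roots are minimal, and each vertex counts as its own ancestor. The *depth* is the largest size of a chain, and the *treedepth* of $G$ is the least depth of a forest cover.

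A *$k$-pebble forest cover* is a forest cover with a map $p\colon V\to\{1,\dots,k\}$ such that $p(u)\ne p(w)$ whenever $uv\in E$ and $u\prec w\preceq v$. The class $\mathcal T^k_q$ consists of the graphs having such a cover of depth at most $q$.

A *tree-decomposition* assigns subsets of $V$, called bags, to the nodes of a tree. Each vertex and each edge must lie in a bag, and the nodes whose bags contain a given vertex must form a subtree. Its *width* is the largest size of a bag minus one, and the *treewidth* of $G$ is the least possible width. Its *depth* is the largest number of vertices in the union of the bags along a path from the root, minimised over the choice of root.

### 2.3. Cops-and-Robber

A position of $\operatorname{CR}^k_q(G)$ is a pair $(X,u)$, where $X$ is the set of vertices holding cops and $u$ is Robber's vertex. Initially $X=\emptyset$, and Robber chooses $u$. In each round Cop announces a set $X'$ with $|X'|\le k$ and $|X'\setminus X|\le1$. Robber then chooses $u'\in\operatorname{comp}(X\cap X',u)$. He is caught if $u'\in X'$, and otherwise play continues from $(X',u')$.

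Cop *wins* if he can force a capture within $q$ rounds. By convention he wins on the empty graph. In $\operatorname{mon-CR}^k_q(G)$ he may only use *monotone* moves, which do not enlarge Robber's territory: $\operatorname{comp}(X\cap X',u)=\operatorname{comp}(X,u)$.

## 3. Forest covers accounting for width and depth

This section contains the routine translations between decompositions, which follow [AS21, AFSS26]. Given a forest cover, put
$$Z_v:=\{z\mid v\preceq z\},\qquad \beta(v):=N(Z_v)\cup\{v\}.$$
Since adjacent vertices are comparable, $N(Z_v)$ consists of proper ancestors of $v$. Hence $N(Z_v)=\emptyset$ if $v$ is a root, and
$$N(Z_{v'})\subseteq\beta(v)\quad\text{for every child $v'$ of $v$.}\tag{3.1}$$
Call the cover *$k$-narrow* if $|N(Z_v)|<k$ for all $v$.

**Lemma 3.1.** *For a graph $G$ and $k,q\ge1$, the following are equivalent.*

1. $G\in\mathcal T^k_q$.
2. *$G$ has a tree-decomposition of width at most $k-1$ and depth at most $q$.*
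3. *$G$ has a $k$-narrow forest cover of depth at most $q$.*

*Proof.* (1) ⇒ (3). If $u\prec w$ both lie in the chain $\beta(v)$, then $u$ has a neighbour $z\succeq v\succeq w$, so $p(u)\ne p(w)$. Thus $|\beta(v)|\le k$.

(3) ⇒ (1). Working from the roots down, choose $p(w)\notin p(N(Z_w))$. If $uv\in E$ and $u\prec w\preceq v$, then $u\in N(Z_w)$, so $p(u)\ne p(w)$.

(3) ⇒ (2). Give each $v$ the bag $\beta(v)$, and join the roots to a new root with an empty bag. An edge $uv$ with $u\prec v$ lies in $\beta(v)$. By (3.1), every vertex of $\beta(v)-v$ also lies in the bag of the parent of $v$, which gives the subtree condition. The bags on the path from the root to $v$ contain only ancestors of $v$, which bounds the depth.

(2) ⇒ (3). Choose a root attaining the depth, and let $t_v$ be the topmost node whose bag contains $v$. Fix a linear order $\le$ on $V$. Set $u\preceq v$ if $t_u$ is a proper ancestor of $t_v$, or if $t_u=t_v$ and $u\le v$. This is a forest order of depth at most $q$.

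Adjacent vertices $u,z$ share the bag of some node $t$. Both $t_u$ and $t_z$ are ancestors of $t$, so $u$ and $z$ are comparable. If moreover $u\prec v\preceq z$, then $t_v$ lies on the path from $t_u$ to $t$, so its bag contains $u$. Therefore the bag of $t_v$ contains $N(Z_v)\cup\{v\}$, and the cover is $k$-narrow. ∎

In particular, $\mathcal T^k_q\subseteq\mathcal{TW}_{k-1}\cap\mathcal{TD}_q$. Every forest cover of depth at most $q$ is $q$-narrow, so
$$\mathcal T^k_q=\mathcal{TD}_q\quad\text{for }k\ge q.\tag{3.2}$$

## 4. The Cops-and-Robber game

Fix $G=(V,E)$ and $k\ge1$. Consider a relaxed game in which Robber occupies a connected set $C$. Cop may replace $C$, free of charge, by any superset with fewer than $k$ neighbours. He then deletes one vertex, and Robber selects a component of what remains. The rank is the number of rounds Cop needs.

**Definition 4.1.** Let $\mathcal W_0:=\{\emptyset\}$. A set $A\subseteq V$ belongs to $\mathcal W_{i+1}$ if for every component $C$ of $A$ there are $B\subseteq V$ and $v\in V$ such that
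$$C\subseteq B,\qquad |N(B)|<k,\qquad B-v\in\mathcal W_i.$$
The *rank* $r(A)$ is the least $i$ with $A\in\mathcal W_i$, or $\infty$ if there is none.

Since $\emptyset\in\mathcal W_1$, induction gives $\mathcal W_0\subseteq\mathcal W_1\subseteq\cdots$. Together with Lemma 3.1, the following theorem yields Theorem 1.4.

**Theorem 4.2.** *For $q\ge1$, the following are equivalent.*

1. $G\in\mathcal T^k_q$.
2. *Cop wins $\operatorname{mon-CR}^k_q(G)$.*
3. *Cop wins $\operatorname{CR}^k_q(G)$.*
4. $r(V)\le q$.

Clearly (2) implies (3). We prove (3) ⇒ (4) in Section 4.1 and (4) ⇒ (1) in Section 4.2. The remaining implication is the usual descent along a decomposition.

*Proof of (1) ⇒ (2).* Take a $k$-narrow forest cover of depth at most $q$. In position $(X,u)$, Cop keeps track of a vertex $v$ such that
$$u\in Z_v\quad\text{and}\quad N(Z_v)\subseteq X\subseteq V\setminus Z_v.$$
Initially $v$ is the root above $u$. Cop moves to $X'=\beta(v)$, so that $X'\setminus X=\{v\}$ and $X\cap X'=N(Z_v)$. The set $\operatorname{comp}(X\cap X',u)$ lies in $Z_v$ and hence avoids $X$. Thus the move is legal and monotone.

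If Robber is not caught, he ends in $Z_{v'}$ for a child $v'$ of $v$, and the invariant holds for $v'$ by (3.1). The play therefore ends within $q$ rounds. ∎

### 4.1. From strategies to ranks

We need two elementary properties of the rank.

**Lemma 4.3.** *Let $A,S\subseteq V$ and $i\ge0$.*

- **(R.1)** *If every component of $A$ is contained in some set of rank at most $i$, then $r(A)\le i$. In particular, $r$ is monotone under inclusion, and a non-empty set has a component of the same rank.*
- **(R.2)** *If $|N(A)|+|S|\le k$, then $r(A)\le|S|+r(A\setminus S)$.*

*Proof.* For (R.1), we may assume $A\ne\emptyset$, so $i\ge1$. Each component $C$ of $A$ lies in a component $C'$ of a member of $\mathcal W_i$. The pair $(B,v)$ that Definition 4.1 provides for $C'$ also serves for $C$.

For (R.2), use induction on $|S|$, the case $S=\emptyset$ being trivial. Let $v\in S$. Then $|N(A)|<k$, and the choice $B=A$ gives $r(A)\le1+r(A-v)$. As $|N(A-v)|+|S-v|\le k$, the induction hypothesis applies to $A-v$ and $S-v$. ∎

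**Lemma 4.4.** *If Cop wins $\operatorname{CR}^k_q(G)$, then $r(V)\le q$.*

*Proof.* We show by induction on $i$ that $r(\operatorname{comp}(X,u))\le i$ whenever $u\notin X$ and Cop can force a capture from $(X,u)$ within $i$ rounds. The lemma then follows from (R.1), taking $X=\emptyset$.

For $i=0$ there is no such position. For $i\ge1$, let $X'$ be Cop's first move, and put $B:=\operatorname{comp}(X\cap X',u)$ and $S:=X'\setminus X$. Robber can move to any $u'\in B\setminus S$ without being caught, and the component of $B\setminus S$ containing $u'$ lies in $\operatorname{comp}(X',u')$. By induction and (R.1), $r(B\setminus S)\le i-1$.

Since $N(B)\subseteq X\cap X'$, we have $|N(B)|+|S|\le|X'|\le k$. As $|S|\le1$, (R.2) gives $r(B)\le i$. This suffices because $\operatorname{comp}(X,u)\subseteq B$. ∎

### 4.2. From ranks to forest covers

The following potential counts the cop placements needed to surround a set and then search it.

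**Definition 4.5.** Let $\mu(A):=|N(A)|+r(A)$. A set $C$ is *tight* if $\mu(C)\le\mu(A)$ for all $A\supseteq C$.

The next lemma is the core of the paper.

**Lemma 4.6.** *Let $C$ be a tight connected set of finite rank. Then $|N(C)|<k$, and there is a vertex $v\in C$ such that $r(C-v)<r(C)$ and every component of $C-v$ is tight.*

*Proof.* By Definition 4.1, there are $B_0\supseteq C$ and $v$ with $|N(B_0)|<k$ and $r(B_0-v)<r(C)$. By (R.2), $r(B_0)\le r(C)$. Tightness therefore gives $|N(C)|\le|N(B_0)|<k$. By (R.1),
$$m:=r(C-v)\le r(B_0-v)<r(C),$$
and in particular $v\in C$.

Suppose that some component $D$ of $C-v$ is not tight. Choose $B\supseteq D$ with $\mu(B)<\mu(D)$. We show that $A:=C\cup B$ contradicts the tightness of $C$.

Put $d:=|N(D)|-|N(B)|$. Then
$$r(D)\le r(B)<r(D)+d\le m+d.$$
Hence $d\ge1$, and both $B$ and $C-v$ have rank at most $m+d-1$.

The set $X:=N(C)\cup\{v\}$ contains $N(D)$. Exchanging $N(D)$ for $N(B)$ gives
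$$Y:=(X\setminus N(D))\cup N(B),\qquad |Y|\le|N(C)|+1-d<k.\tag{4.1}$$
Since $D\subseteq B$, we have $N(D)\subseteq B\cup N(B)$, and so $X\subseteq B\cup Y$.

Every component of $A\setminus Y$ avoids $N(B)$. It is therefore contained either in $B$ or in $C\setminus(B\cup Y)\subseteq C-v$. By (R.1),
$$r(A\setminus Y)\le m+d-1.\tag{4.2}$$

Moreover, $N(A)\subseteq(N(C)\setminus B)\cup N(B)\subseteq Y$, so $|N(A)|+|A\cap Y|\le|Y|<k$. Applying (R.2) with $S=A\cap Y$, and then (4.1) and (4.2), we obtain
$$\mu(A)\le|Y|+r(A\setminus Y)\le\bigl(|N(C)|+1-d\bigr)+(m+d-1)=|N(C)|+m<\mu(C).$$
This is the required contradiction. ∎

*Proof of Theorem 4.2, (4) ⇒ (1).* Each component of $V$ has an empty neighbourhood. By (R.1), it is tight and has rank at most $q$.

Starting from these components, we build a rooted tree on each tight connected set $C$ that arises. Its root is the vertex $v$ from Lemma 4.6, and its subtrees are built recursively on the components of $C-v$.

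Two adjacent vertices stay in the same set until one of them is chosen as its root, so the result is a forest cover. Each $Z_v$ is one of the tight sets encountered, so the cover is $k$-narrow. The ranks $r(Z_v)$ lie in $\{1,\dots,q\}$ and strictly decrease from parent to child, so the depth is at most $q$. By Lemma 3.1, $G\in\mathcal T^k_q$. ∎

### 4.3. Separating $\mathcal T^k_q$ from $\mathcal{TW}_{k-1}\cap\mathcal{TD}_q$

Every leaf of a $k$-narrow forest cover has degree less than $k$ in the graph. We exploit this with a graph that has only two such vertices.

*Proof of Theorem 1.1.* For $k=1$, both classes consist of the edgeless graphs. For $k\ge q$, they coincide by (3.2).

Let $2\le k<q$ and $m:=q-k+2\ge3$. Obtain $G=(V,E)$ from a path $P$ on $2m$ vertices by adding a set $K$ of $k-2$ vertices, each adjacent to all other vertices. Then $|V|=q+m$.

The bags $K\cup e$ for $e\in E(P)$, arranged along $P$, show that $G\in\mathcal{TW}_{k-1}$. Since $2m\le2^m-1$, repeatedly choosing middle vertices gives a forest cover of $P$ of depth at most $m$. Placing $K$ above it as a chain shows that $G\in\mathcal{TD}_q$.

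Suppose that $G$ has a $k$-narrow forest cover of depth at most $q$. Only the ends $s,t$ of $P$ have degree less than $k$, so there are no other leaves. Hence $V=A_s\cup A_t$, where $A_s$ and $A_t$ are the sets of ancestors of $s$ and $t$. Both have size at most $q<|V|$. Thus $A_s\setminus A_t$ and $A_t\setminus A_s$ are non-empty, and
$$|A_s\cap A_t|\le2q-|V|=k-2.$$
No vertex of $A_s\setminus A_t$ is comparable with a vertex of $A_t\setminus A_s$, so deleting $A_s\cap A_t$ disconnects $G$. But deleting at most $k-2$ vertices leaves either a vertex of $K$ or exactly the path $P$, and in both cases the remaining graph is connected. This contradiction shows that $G\notin\mathcal T^k_q$. ∎

## 5. Closedness and the semantic separation

We now prove Theorem 1.2, beginning with the construction from [Rob22]. Let $G=(V,E)$, let $U\subseteq V$, and write $E(x)$ for the set of edges at $x$. The vertices of $G_U$ are the pairs $(x,S)$ with $x\in V$ and $S\subseteq E(x)$ such that $|S|$ is odd if and only if $x\in U$. Two vertices $(x,S)$ and $(y,T)$ are adjacent if $xy\in E$ and $xy\notin S\mathbin\triangle T$.

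For a homomorphism $\varphi\colon F\to G$, let $L_\varphi$ be the set of families $(S_a)_{a\in V(F)}$ with $S_a\subseteq E(\varphi(a))$ and
$$\varphi(a)\varphi(b)\notin S_a\mathbin\triangle S_b\quad\text{for all }ab\in E(F).\tag{5.1}$$
Under symmetric difference, $L_\varphi$ and $2^{V(F)}$ are vector spaces over $\mathbb F_2$. The map
$$\partial_\varphi\colon L_\varphi\to2^{V(F)},\qquad (S_a)_a\mapsto\{a\mid |S_a|\text{ is odd}\},$$
is linear. Denote its image by $I_\varphi$.

**Lemma 5.1** (cf. [Rob22]). *Let $x\in V$. Then $\hom(F,G_\emptyset)=\hom(F,G_{\{x\}})$ if and only if $\varphi^{-1}(x)\in I_\varphi$ for every homomorphism $\varphi\colon F\to G$. This condition fails for $F=G$.*

*Proof.* The homomorphisms $F\to G_U$ are exactly the maps $a\mapsto(\varphi(a),S_a)$, where $\varphi\colon F\to G$ is a homomorphism and $(S_a)_a\in L_\varphi$ is sent to $\varphi^{-1}(U)$ by $\partial_\varphi$. Thus $\varphi$ contributes $|\ker\partial_\varphi|>0$ homomorphisms if $\varphi^{-1}(U)\in I_\varphi$, and none otherwise. For $U=\emptyset$ the first case always applies, which proves the equivalence.

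For $F=G$ and $\varphi=\mathrm{id}$, condition (5.1) says that each edge lies in two of the sets $S_a$ or in none. So $\sum_a|S_a|$ is even, and $\{x\}\notin I_{\mathrm{id}}$. ∎

The next lemma is the familiar movement of the twist along a path, restricted to a part of $F$.

**Lemma 5.2.** *Let $\varphi\colon F\to G$ be a homomorphism and $Z\subseteq V(F)$. If $y$ and $z$ lie in the same component of $V\setminus\varphi(N(Z))$, then*
$$Z\cap\varphi^{-1}(y)\in I_\varphi\iff Z\cap\varphi^{-1}(z)\in I_\varphi.$$

*Proof.* It suffices to treat the case $yz\in E$. Put $S_a:=\{yz\}$ for $a\in Z\cap\varphi^{-1}(\{y,z\})$, and $S_a:=\emptyset$ otherwise. Condition (5.1) needs checking only for edges $ab$ mapped onto $yz$. Neither end of such an edge is in $N(Z)$, so both or neither are in $Z$, and $S_a=S_b$.

The family therefore lies in $L_\varphi$. Its image under $\partial_\varphi$ is the symmetric difference of the two sets in the statement. ∎

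In what follows, ranks are taken in $G$ with respect to $k$.

**Lemma 5.3.** *Let $x$ lie in a component of $V$ of rank greater than $q$. Then $\varphi^{-1}(x)\in I_\varphi$ for every $F\in\mathcal T^k_q$ and every homomorphism $\varphi\colon F\to G$.*

*Proof.* Take a $k$-narrow forest cover of $F$ of depth at most $q$. For $a\in V(F)$, let $h(a)$ be the largest size of a chain in $Z_a$, and put $X_a:=\varphi(N(Z_a))$. We prove by induction on $h(a)$ that, for all $y\in V\setminus X_a$,
$$r(\operatorname{comp}(X_a,y))>h(a)\quad\Longrightarrow\quad Z_a\cap\varphi^{-1}(y)\in I_\varphi.\tag{5.2}$$

Suppose $C:=\operatorname{comp}(X_a,y)$ has rank greater than $h(a)$. Since $|N(C)|\le|X_a|<k$, (R.2) gives $r(C-\varphi(a))\ge h(a)\ge1$. By (R.1), some component $D$ of $C-\varphi(a)$ has rank at least $h(a)$. Choose $z\in D$.

Let $b$ be a child of $a$. By (3.1), $X_b\subseteq X_a\cup\{\varphi(a)\}$, so $D$ avoids $X_b$. Hence $\operatorname{comp}(X_b,z)$ contains $D$ and has rank at least $h(a)>h(b)$. By induction, $Z_b\cap\varphi^{-1}(z)\in I_\varphi$.

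As $\varphi(a)\ne z$, the set $Z_a\cap\varphi^{-1}(z)$ is the disjoint union of these sets over the children of $a$, and is empty if $a$ is a leaf. So it belongs to $I_\varphi$. Since $y,z\in C$, Lemma 5.2 yields (5.2).

For a root $a$ we have $X_a=\emptyset$ and $h(a)\le q$, so $Z_a\cap\varphi^{-1}(x)\in I_\varphi$ by (5.2). Summing over the roots gives $\varphi^{-1}(x)\in I_\varphi$. ∎

*Proof of Theorem 1.2.* Let $G\notin\mathcal T^k_q$, connected or not. By Theorem 4.2 and (R.1), some component of $V$ has rank greater than $q$. Choose $x$ in it. Lemmas 5.1 and 5.3 give
$$G_\emptyset\equiv_{\mathcal T^k_q}G_{\{x\}}\qquad\text{and}\qquad\hom(G,G_\emptyset)\ne\hom(G,G_{\{x\}}).$$
Thus $\mathcal T^k_q$ is homomorphism distinguishing closed. By (3.2), so is $\mathcal{TD}_q=\mathcal T^q_q$. ∎

*Proof of Corollary 1.3.* Outside the range $2\le k<q$, the two classes are equal by Theorem 1.1. Within it, $\mathcal{TW}_{k-1}\cap\mathcal{TD}_q$ contains $\mathcal T^k_q$ as well as some graph $G\notin\mathcal T^k_q$. Theorem 1.2 provides two graphs that are indistinguishable over $\mathcal T^k_q$ but are distinguished by $\hom(G,\cdot)$. ∎

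## 6. Conclusion

The potential $|N(A)|+r(A)$ controls width and depth together. In Lemma 4.6, the $d$ cops saved on a separator pay for the at most $d-1$ additional rounds needed behind it. This one inequality replaces the construction and repair of pre-tree-decompositions. Letting $q$ grow, it also reproves the monotonicity of the game for treewidth.

The lemma relies on two features of the setting: the cost of a separator is its cardinality, and a separator blocks movement in both directions. It would be interesting to know which other search games with bounded resources admit a potential of this kind.
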